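# One ramified prime suffices for $S_n$ over $\mathbb F_q(T)$: a short proof of the theorems of Bary-Soroker, Entin and Fehm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $n\ge2$ and every $q$ there is a geometric $S_n$-extension of $\mathbb F_q(T)$ ramified at exactly one prime. Bary-Soroker, Entin and Fehm proved this under restrictions on $(n,q)$, or assuming Schinzel's hypothesis. Our proof uses only basic ramification theory and one application of Weil's bound. We also give short proofs, in stronger form, of their theorems on alternating groups and on products.

## 1. Introduction

Let $k=\mathbb F_q$ have characteristic $p$. A *$G$-cover* is a Galois extension of a rational function field over $k$, with group $G$, in which $k$ is algebraically closed. For $G\ne1$, let $r(G)$ be the least number of primes of $k(T)$, including $\infty$, that ramify in a $G$-cover. Bary-Soroker, Entin and Fehm [BEF] conjecture that
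$$r(G)=\max\{d((G/p(G))^{\rm ab}),1\}.\tag{1}$$
Here $p(G)$ is the subgroup generated by the Sylow $p$-subgroups, and $d$ is the minimal number of generators. In particular, they predict $r(S_n)=r(A_n)=1$.

Some of their results assume the function field form of Schinzel's hypothesis. We need only its one-polynomial case, and only for $A_n$.

**Hypothesis H.** If $\Phi\in k[T][X]$ is irreducible and separable in $X$, and no prime of $k[T]$ divides all its values, then $\Phi(u)$ is irreducible for infinitely many $u\in k[T]$.

### Previous results

The main results of [BEF] are the following.

* **Symmetric groups** (Theorem 1.6). Always $r(S_n)\le2$. Moreover, $r(S_n)=1$ in each of these cases: $p<n-1$; $p=n$; $p=2$; $q\equiv1\pmod 4$; $q>(2n-3)^2$; Schinzel's hypothesis holds.
* **Alternating groups** (Theorem 1.7). If $p>2$ or $\mathbb F_4\subseteq k$, then $r(A_n)\le2$. Moreover, $r(A_n)=1$ in each of these cases:
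  * $2<p\le n$, assuming $\mathbb F_{p^2}\subseteq k$ if $n=p+1>4$;
  * $p=2$ and $\mathbb F_4\subseteq k$;
  * $p=2$, $10\ne n\ge8$ and $n\equiv0,1,2,6,7\pmod 8$;
  * $12\neq n\ge10$ and Schinzel's hypothesis holds.
* **Products** (Theorem 1.8). Formula (1) holds for products of symmetric and alternating groups of degrees $n\ge p$, with restrictions when $n=p+1$ or $p=2$.

Entin and Pirani [EP] added the case $n=p+1$, $p$ odd, to all three statements. For $q$ prime to $|G|$ and sufficiently large, Shusterman [Sh] and Ellenberg and Shusterman [ES] count $G$-covers with one ramified prime. To my knowledge, $r(S_n)=1$ remained open in general when $p>n$, $q\equiv3\pmod4$ and $q\le(2n-3)^2$.

### Results of this paper

**Theorem A.** *For all $n\ge2$ and all $q$, we have $r(S_n)=1$.*

**Theorem B.** *Let $n\ge3$.*

1. *Suppose $p\le n$. If $p=2$ and $n\le5$, suppose also that $\mathbb F_4\subseteq k$. Then $r(A_n)=1$.*
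2. *Suppose $p>n$. Then $r(A_n)\le2$, and Hypothesis H implies $r(A_n)=1$.*

**Theorem C.** *Formula (1) holds for every product of groups $S_n$ with $n\ge p$ and groups $A_n$ as in Theorem B(1).*

These contain the three theorems of [BEF] and their extensions in [EP]. Theorem A removes all hypotheses. Theorem B removes the congruence conditions in characteristic two and the restriction on $n$ in the conditional case.

We also recover [BEF, Theorem 1.10], and we show that every $A_n$ with $n\ge6$ is the group of an unramified cover of the affine line over $\mathbb F_2$. This includes cases of Abhyankar's arithmetic conjecture left open in [EP]. We do not treat the separate results of [BEF] on abelian groups and on extensions of $\mathbb Q$.

### What makes the proof simpler

The proofs in [BEF] draw on the classification of finite simple groups, tables of monodromy groups, lifting to characteristic zero, Maynard's sieve, Hilbert irreducibility, Galois group computations of Abhyankar and his collaborators, and computer searches. We use none of these, and no result of [BEF] or [EP]. Two observations replace them.

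First, for $p>n$ the single polynomial $x^{n-1}(x-1)$ suffices. Two of its three branch points can be removed at once, given an irreducible polynomial $H^2-\delta$ with $H$ of a prescribed degree at most $n$. Weil's bound is just strong enough to supply one, because $q>n$.

Second, for $p\le n$ one can choose rational functions whose monodromy visibly contains a transposition. The group theory then becomes elementary.

Theorem A is proved in §§2–4.

## 2. Removing tame ramification

We use the following standard facts; see [St, Chapter 3] for the ramification theory.

**(F1)** Let $M/\bar k(t)$ be finite, separable, tame and unramified outside $\{0,\infty\}$, with $r_0$ and $r_\infty$ points above $0$ and $\infty$. Riemann–Hurwitz gives $2g-2=-r_0-r_\infty$. So $M$ has genus $0$ and is totally ramified at both points.

Consequently, a nontrivial extension unramified outside $\infty$ is wildly ramified there. In particular, the group of a cover is generated by its inertia groups, and $r(G)\ge1$.

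**(F2)** (Abhyankar's lemma [St, Theorem 3.9.1].) Suppose a Galois extension is tame of index $a$ at a prime $P$. After a finite separable base change, it is unramified at each prime whose index over $P$ is divisible by $a$.

**(F3)** Let $w\in k(x)$ be separable of degree $n$, put $t=w(x)$, and let $L_w$ be the Galois closure of $k(x)/k(t)$. The *monodromy group* $\operatorname{Gal}(\bar kL_w/\bar k(t))$ is a transitive subgroup of $S_n$. If it equals $S_n$, then $L_w$ is an $S_n$-cover.

The orbit lengths of an inertia group at $t_0$ are the ramification indices of $w$ above $t_0$. If these are prime to $p$, the inertia group is tame and cyclic. By Lüroth's theorem, a system of blocks of size $j$ gives a decomposition $w=w_1\circ w_2$ over $\bar k$ with $\deg w_2=j$.

**(F4)** Let $G\le S_n$ be transitive and contain a transposition. The relation "$i=j$ or $(i\,j)\in G$" is a $G$-invariant equivalence relation. Its classes are blocks of size at least $2$, and $G=S_n$ if there is only one class. In particular, $G=S_n$ if $G$ is primitive, for instance if it is doubly transitive.

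The next lemma is a two-point form of Abhyankar's method of removing tame ramification [Ab]; compare [BEF, §4.3].

**Lemma 1.** *Let $L/k(t)$ be a $G$-cover that is tame at $0$ and $\infty$, with coprime indices $a,b\ge1$ respectively. Suppose its other branch points are roots of a nonconstant $F\in k[t]$ with $F(0)\ne0$. Let $h\in k(T)$ be nonconstant, and suppose that on $\mathbb P^1(\bar k)$:*

* *every zero of $h$ has order divisible by $a$;*
* *every pole of $h$ has order divisible by $b$;*
* *every zero of $F(h)$ is simple.*

*Then the base change $t=h(T)$ gives a $G$-cover ramified only at zeros of $F(h)$.*

*Proof.* The map $h$ is unramified above the roots of $F$, and in particular it is separable. The assertion about ramification follows from (F2).

Let $M=\bar kL\cap\bar k(T)$. As a subfield of $\bar k(T)$, it is unramified over $\bar k(t)$ at the roots of $F$. As a subfield of $\bar kL$, it is tame at $0,\infty$ and unramified at all remaining points. By (F1) it is totally ramified at $0$ and $\infty$, so its degree divides both $a$ and $b$. Hence $M=\bar k(t)$, and the base change has group $G$ even over $\bar k(T)$. ∎

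## 3. Symmetric groups for $p>n$

We use Weil's bound [LN, Theorem 5.38]. It says that if $\chi$ is a nontrivial additive character of a finite field $\mathbb F$, and $f\in\mathbb F[X]$ has positive degree prime to the characteristic, then
$$\Big|\sum_{\theta\in\mathbb F}\chi(f(\theta))\Big|\le(\deg f-1)\,|\mathbb F|^{1/2}.$$
The next proof applies the familiar method of prescribing coefficients through power sums, working over the quadratic extension of $k$.

**Lemma 2.** *Let $p$ be odd, let $\delta\in k$ be a nonsquare, and let $1\le m<p$. There is $H\in k[T]$ of degree $m$ such that $H^2-\delta$ is irreducible.*

*Proof.* Let $\mathbb F=\mathbb F_{q^{2m}}$, let $\alpha=\sqrt\delta\in\mathbb F$, and let $\operatorname{Tr}$ be the trace from $\mathbb F$ to $k$. Put
$$S=\{\theta\in\mathbb F:\ \operatorname{Tr}(\alpha\theta^j)=0\text{ for }1\le j<m\}.$$
Fix a nontrivial additive character $\psi$ of $k$. Let $f$ range over the $q^{m-1}$ polynomials in $k[X]$ with $\deg f<m$ and $f(0)=0$. Orthogonality, together with Weil's bound for the terms $f\ne0$, gives
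$$|S|=q^{1-m}\sum_f\sum_{\theta\in\mathbb F}\psi\big(\operatorname{Tr}(\alpha f(\theta))\big)\ \ge\ q^{m+1}-(m-1)q^m\ \ge\ 2q^m.$$
The proper subfields of $\mathbb F$ containing $k$ have at most $q+\dots+q^m<2q^m$ elements in all. So some $\theta\in S$ has degree $2m$ over $k$.

Let $g$ be the minimal polynomial of $\theta$ over $k(\alpha)$. It has degree $m$. If $s_j$ is the $j$-th power sum of its roots, then
$$0=\operatorname{Tr}(\alpha\theta^j)=\alpha(s_j-s_j^q)\qquad(1\le j<m).$$
Thus $s_1,\dots,s_{m-1}\in k$. Since $m<p$, Newton's identities show that every coefficient of $g$, except possibly the constant one, lies in $k$.

Write $g=g_0+c\alpha$ with $g_0\in k[T]$ and $c\in k$. The polynomial $g_0^2-c^2\delta\in k[T]$ has degree $2m$ and vanishes at $\theta$, so it is irreducible. In particular $c\ne0$. Take $H=g_0/c$. ∎

**Proof of Theorem A for $p>n$.** Take the classical polynomial
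$$w=x^{n-1}(x-1),\qquad w'=x^{n-2}(nx-n+1).$$
It is unramified outside the three distinct rational values $0$, $\infty$ and $w(1-1/n)$. The inertia groups there are generated by an $(n-1)$-cycle, an $n$-cycle and a transposition. The $(n-1)$-cycle makes the monodromy group doubly transitive, so $L_w$ is an $S_n$-cover by (F4).

Let $m$ be the odd one of $n-1$ and $n$, and let $\delta\in k$ be a nonsquare. By a Möbius transformation, put the transposition at $0$, the $m$-cycle at $\infty$, and the third point at $\delta$. Take $H$ from Lemma 2 and apply Lemma 1 with
$$(a,b)=(2,m),\qquad F=t-\delta,\qquad h=H^2.$$
The result is an $S_n$-cover ramified only at the prime $H^2-\delta$. ∎

## 4. Symmetric groups for $p\le n$

Call a cover a *two-point cover* if it is unramified outside two rational points and is tame, possibly unramified, at one of them. This notion comes from [BEF, §5].

**If $G\neq1$ has a two-point cover, then $r(G)=1$.** Indeed, put the tame point at $\infty$, with index $b$, and the other point at $1$. Let $P$ be any irreducible polynomial of degree divisible by $b$. Lemma 1 with $a=1$, $F=t-1$ and $h=P+1$ gives a $G$-cover ramified only at $P$. Note that there are infinitely many choices of $P$.

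It remains to construct two-point $S_n$-covers. The next lemma is a variant of the primitivity argument in [BEF, §2.6] that allows wild poles.

**Lemma 3.** *Let $w\in k(x)$ have degree $n$. Suppose that, apart from its poles, $w$ has exactly one ramification point, and that this point has index $2$. Suppose also that the pole orders divisible by $p$ add up to less than $2p$. Then the monodromy group is $S_n$.*

*Proof.* By (F3) the group contains a transposition, so it suffices to prove that it is primitive. Otherwise $w=w_1\circ w_2$ with both degrees at least $2$.

Suppose $w_1$ ramifies at a point $y$ that is not a pole. Then $w$ ramifies at all points of $w_2^{-1}(y)$, with indices adding up to at least $4$. This is excluded by hypothesis.

So $w_1$ is unramified outside $\infty$, and by (F1) it has a pole $y$ of order divisible by $p$. The points of $w_2^{-1}(y)$ are then poles of $w$ whose orders are divisible by $p$ and add up to at least $2p$. This is also excluded. ∎

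**Proposition 4.** *If $n\ge p$, then $S_n$ has a two-point cover.*

*Proof.* Put $N=n-p$ and choose $w$ from the table.

| Case | $w$ | $w'$ | Pole orders |
|---|---|---|---|
| $p=2$, $n\ge3$ odd | $x^2+x^n$ | $x^{n-1}$ | $n$ |
| $p=2$, $n\ge4$ even | $x^2+x^n/(x+1)$ | $x^n/(x+1)^2$ | $n-1,\,1$ |
| $p>2$, $N=0$ | $x^p+x^2$ | $2x$ | $p$ |
| $p>2$, $N\ge2$, $p\mid N$ | $x^p+1/(x^N+x^2+1)$ | $-2x/(x^N+x^2+1)^2$ | $p,1,\dots,1$ |
| $p>2$, $N\ge2$, $p\nmid N$ | $x^p+x^{-i}(x-1)^{-j}$ | $(i-Nx)x^{-i-1}(x-1)^{-j-1}$ | $p,\,i,\,j$ |

In the last row, $i$ and $j$ are positive integers prime to $p$ with $i+j=N$: take $j=2$ if $N\equiv1\pmod p$, and $j=1$ otherwise. (The first three rows are close to equations used in [Ab] and [BEF].)

In each row $w$ has degree $n$. Its only ramification point outside the poles is $x=0$, or $x=i/N$ in the last row, and this point has index $2$. By Lemma 3, $L_w$ is an $S_n$-cover unramified outside two rational points. It is tame at $\infty$ if $p=2$, and at the finite branch point if $p>2$.

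For $n=p=2$, take $w=x^2+x$.

There remains $n=p+1$ with $p$ odd. Here we use the functions of [EP, §3] in different coordinates; the one for $p\ge5$ is credited there to a referee. For $p\ge5$, take
$$w=\frac{(x-1)^2(x+1)^{p-2}(x+2)}{x-2},\qquad \frac{w'}{w}=\frac{-12}{(x^2-1)(x^2-4)}.$$
The only branch points are $0$ and $\infty$. Inertia at $\infty$ has orbits of lengths $p$ and $1$, so the monodromy group is doubly transitive. Inertia at $0$ is tame, with a generator of cycle type $(2,p-2,1)$. Its $(p-2)$-th power is a transposition, so the group is $S_n$.

For $p=3$, take $w=x^3(x-1)$, with $w'=x^3$. Inertia at $0$ has orbits of lengths $3$ and $1$, and inertia at $\infty$ is generated by a $4$-cycle. The monodromy group is doubly transitive and contains an odd permutation, so it is $S_4$. ∎

This completes the proof of Theorem A.

## 5. Alternating groups in odd characteristic

Let $p$ be odd. As in [BEF], we pass from an $S_n$-cover $L/k(t)$ to the quadratic subfield $E=L^{A_n}$. Suppose $E/k(t)$ is unramified outside two rational points. By (F1), $E$ has genus $0$ and has a single, rational, point above each of them. So $E=k(s)$, and $L/k(s)$ is an $A_n$-cover.

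If $p\le n$, this turns the cover of Proposition 4 into a two-point $A_n$-cover. That proves Theorem B(1) for odd $p$.

**Proof of Theorem B(2).** Write $\{n-1,n\}=\{m,2e\}$, so that $m\ge3$ is odd and $\gcd(m,e)=1$. Take $L=L_w$ with $w=x^{n-1}(x-1)$, as in §3. Only the transposition and the $2e$-cycle are odd, so the preceding construction applies.

The $A_n$-cover $L/k(s)$ has index $e$ at one rational point, which we put at $s=\infty$. It has index $m$ at the two geometric points above the $m$-cycle point, and it is unramified elsewhere.

*Case 1: the two points are conjugate over $k$.* After a translation they are the roots of $s^2-\delta$ for a nonsquare $\delta$. Lemma 2 gives $H$ of degree $e$ with $H^2-\delta$ irreducible. Lemma 1 with $(a,b)=(1,e)$, $F=s^2-\delta$ and $h=H$ gives $r(A_n)=1$.

*Case 2: the two points are rational.* Put them at $s=\pm1$. We use the pigeonhole argument for twin primes; compare [EHM]. Since $q>2e$, the number of elements of degree $e$ over $k$ exceeds
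$$q^e-2q^{e-1}\ge e\,q^{e-1}.$$
So there are more than $q^{e-1}$ monic irreducible polynomials of degree $e$, and two of them differ only in the constant term. Write these as $P\pm c$ with $c\in k^\times$. Lemma 1 with $(a,b)=(1,e)$, $F=s^2-1$ and $h=P/c$ gives $r(A_n)\le2$.

Now assume Hypothesis H, and put the two points at $s=0,1$ instead. Consider
$$\Phi(X)=(X^e-1)^m-T^e.$$
This polynomial is irreducible, because $(X^e-1)^m$ vanishes at $X=1$ to order $m$, which is prime to $e$. It is separable in $X$, because $p\nmid em$. No prime divides all its values, because $\Phi(1)-\Phi(0)=1$.

Choose a nonconstant $u\in k[T]$ with $\Phi(u)$ irreducible. Since $\deg\Phi(u)>1$, we have $T\nmid u^e-1$. Put
$$h=\frac{(u^e-1)^m}{T^e},\qquad\text{so that}\qquad h-1=\frac{\Phi(u)}{T^e}.$$
The zeros of $h$ have orders divisible by $m$. Its poles, at $0$ and $\infty$, have orders $e$ and $e(m\deg u-1)$. Lemma 1 with $(a,b)=(m,e)$ and $F=s-1$ gives an $A_n$-cover ramified only at $\Phi(u)$. ∎

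## 6. Alternating groups in characteristic two

Let $p=2$. Now $L^{A_n}$ may have positive genus. We keep it rational by arranging that only a mildly ramified double pole contributes to the sign. The rest of the wild ramification is placed at a pole of order four, as in Abhyankar's trinomials $X^n+tX^{n-4}+1$ (see [BEF, §5.3]).

Write $V\subset A_4$ for the Klein four-group, and $v$ for the order of vanishing at $x=\infty$.

**Lemma 5.** *Let $t=x^4+\phi(x)$ with $\phi\in k(x)$. Suppose $a=v(\phi)$ and $b=v(\phi')$ satisfy $a>-4$ and $2b<3a+6$. Put $K=\bar k((1/t))$ and $K_1=\bar k((1/x))$. Then the Galois closure of the quartic extension $K_1/K$ has group $A_4$ or $V$. Every quadratic extension of $K$ inside this closure has different exponent $2+b/3$.*

*Proof.* We seek the other conjugates of $x$ in the form $x+y$ with $v(y)>-1$. Taylor expansion gives the equation
$$y^3=\phi'+\phi_2y+\phi_3y^2+\cdots,\qquad v(\phi_j)\ge a+j.$$
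Let $\rho^3=\phi'$, and note that $v(\rho)=b/3>-1$ because $b\ge a+1$. Substituting $y=\rho z$ gives
$$z^3=1+\sum_{j\ge2}c_jz^{j-1},\qquad v(c_j)\ge\Big(a+2-\frac{2b}3\Big)+(j-2)\Big(1+\frac b3\Big).$$
These valuations are positive and tend to infinity. By Hensel's lemma there are three unit solutions $z\in K_1(\rho)$. So the three other conjugates $x+y$ lie in $K_1(\rho)$, and each has $v(y)=b/3$.

If $3\nmid b$, the Galois closure therefore has degree $12$. Its group is $A_4$, which has no subgroup of index two.

If $3\mid b$, then $\rho\in K_1$ and $K_1/K$ is Galois. With $\pi=1/x$, every automorphism $\sigma\ne1$ satisfies $v(\sigma\pi-\pi)=2+b/3$. Thus the ramification filtration has a single jump. It follows that the group is elementary abelian [Se, IV §2], and that each quadratic quotient has the same jump [Se, IV §1, Proposition 3]. This gives the stated different exponent. ∎

**Proof of Theorem B(1) for $p=2$.** By §4 it suffices to construct two-point $A_n$-covers.

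For $n=3,4,5$, take $w=x^3$, $x^4+x^3$ and $x^4+1/x$ respectively. These maps are tame over $0$ and unramified outside $\{0,\infty\}$. Their inertia groups at $\infty$ are $A_3$, $A_4$ and $A_4$, the last two by the case $3\nmid b$ above. All inertia groups consist of even permutations, so (F1) and transitivity show that the monodromy group is $A_n$.

The Galois group over $\mathbb F_2(t)$ is then $A_n$ or $S_n$, so the constant field of the Galois closure lies in $\mathbb F_4\subseteq k$. Over $k$ we obtain the required cover.

For $n\ge6$, take $w=x^4+\phi$, where
$$\phi=\frac{x+1}{x^2}\quad(n=6),\qquad\qquad \phi=\frac1{x^2(x+1)^{\,n-6-\deg R}\,R}\quad(n\ge7),$$
and
$$R=\begin{cases}x+1,& n\text{ odd},\\ x^2+x+1,& n=8,\\ x^4+x^2+x+1,& n\ge10\text{ even}.\end{cases}$$
For $n=6$ we have $\phi'=1/x^2$ and $(a,b)=(1,2)$. For $n\ge7$ we have $R'=1$, and $n-6-\deg R$ is even and nonnegative. Hence $\phi'=\phi/R$ and $(a,b)=(n-4,\,n-4+\deg R)$. In every case Lemma 5 applies, with $b>0$.

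The function $w$ has degree $n$, a pole of order $4$ at $\infty$, and a pole of order $2$ at $0$. Its other poles have odd order. Since $w'$ has no finite zero, $L_w$ is unramified outside $t=\infty$. The double pole gives a quadratic extension $K_2=\bar k((x))$ of $K$, with different exponent
$$\operatorname{ord}_{x=0}(w'/w^2)=-2+4=2.$$

*Step 1: the inertia group.* Let $I$ be an inertia group at $\infty$. Number the sheets so that $1,2,3,4$ belong to $x=\infty$ and $5,6$ belong to $x=0$. The wild inertia group $W$, which is the normal Sylow $2$-subgroup of $I$, fixes all the other sheets.

By Lemma 5, $W\subseteq V\times\langle(5\,6)\rangle$. The same lemma shows that $K_2$ does not lie in the Galois closure of $K_1$, since $2<2+b/3$. So $8$ divides $|I|$, and
$$W=V\times\langle(5\,6)\rangle.$$

*Step 2: the monodromy group is $S_n$.* Otherwise the blocks of (F4) give a nontrivial decomposition $w=w_1\circ w_2$. By (F1), $w_1$ is wildly ramified over $\infty$, so $W$ moves a block. The transposition $(5\,6)$ preserves every block, so some element of $V$ moves one.

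That block and its image both lie in $\{1,2,3,4\}$. Hence the blocks have size two, and $\{1,2,3,4\}$ is a union of two of them. An element of $V$ interchanges the two points within each of these blocks, and $(5\,6)$ does the same for the block $\{5,6\}$. So $w_2$ ramifies at both $x=\infty$ and $x=0$. But by Riemann–Hurwitz, a separable quadratic rational function in characteristic two has only one ramification point. This is a contradiction.

*Step 3: the quadratic subfield.* The sign character of $I$ and the character of its action on $\{5,6\}$ agree on $W$. They therefore agree on $I$, since $I/W$ has odd order. So $E=L_w^{A_n}$ is ramified only at $\infty$, with the same different exponent $2$ as $K_2$.

Riemann–Hurwitz shows that $E$ has genus $0$, and its point above $\infty$ is rational. Thus $E=k(s)$, and $L_w/k(s)$ is an $A_n$-cover ramified at a single rational point. ∎

## 7. Products

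We follow the reduction in [BEF, §5.2], with a genus estimate in place of Hilbert irreducibility.

**Lemma 6.** *Suppose $Q=p(Q)\neq1$ has a two-point cover. Then $Q$ has a cover unramified outside $\infty$. If $G$ also has a two-point cover, then so does $G\times Q$.*

*Proof.* Put the tame point of each cover at $0$ and the other point at $\infty$. For $p\nmid N$, the base change $t=T^N$ takes $Q$-covers to $Q$-covers, because $Q$ has no nontrivial quotient of order prime to $p$. Take $N$ to be the index at $0$. By (F2) we obtain a $Q$-cover unramified outside $\infty$, which we rename $L/k(t)$.

Now base change $L$ by $t=T^N$, with $N>|Q|$ prime. Over $\bar k$, each nontrivial subextension of the result has the form $M(t^{1/N})$ with $\bar k(t)\subsetneq M\subseteq\bar kL$. In $M$, the function $t$ has at least two zeros and one pole, all of orders prime to $N$. So $M(t^{1/N})/M$ is totally ramified at three or more points, and $M(t^{1/N})$ has genus at least $(N-1)/2$.

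Regard the given $G$-cover as an extension of $k(T)$. For large $N$ its genus is less than $(N-1)/2$, so over $\bar k$ it contains none of these fields. The two covers are therefore linearly disjoint over $\bar k(T)$, and their compositum is a two-point $(G\times Q)$-cover. ∎

For $Q=A_n$ with $n\ge p>2$, the first assertion gives [BEF, Theorem 1.10].

**Proof of Theorem C.** By §§4–6, every factor $G_i$ of the product $G$ has a two-point cover. The quotient $G_i/p(G_i)$ has order $2$ for $S_n$ with $p$ odd, has order $3$ for $A_3$ and $A_4$ with $p=2$, and is trivial otherwise. Hence
$$G/p(G)\cong(\mathbb Z/\ell)^j,$$
where $\ell\ne p$ is prime and $j$ is the number of factors with $G_i\ne p(G_i)$.

In a $(\mathbb Z/\ell)^j$-cover, each ramified prime has a single, cyclic, inertia group, and these groups generate the Galois group. So $r(G)\ge\max(j,1)$.

Conversely, Lemma 6 lets us write $G$ as a product of $\max(j,1)$ groups, each having a two-point cover. By §4 we can realize each of these groups with a single ramified prime, and choose the primes distinct. Each of the resulting covers meets the compositum of the others in an everywhere unramified extension of $\bar k(T)$, which is trivial by (F1). Their compositum is therefore a $G$-cover with $\max(j,1)$ ramified primes. ∎
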